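\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\title{\bf Currents on the Double Cover of Symmetric Quaternions and
a Boson-Fermion Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine reduced the symmetry of quaternionic analysis to $Sp(4,\BB R)$ and adjoined a square root of the quaternionic norm, with the aim of quantizing the doubly regular functions by means of spinors. We classify all local unitary quantizations of the doubly regular functions on this double cover. These are the conformal conserved currents in three dimensions whose correlation functions are polynomials in the coordinates, the mutual distances and their inverses.

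We prove that every such current is a sum of independent currents of free Dirac fields, currents of free complex scalar fields and a Gaussian current. We assume no commutation relations, no stress-energy tensor and no parity invariance. The spinors, and the integrality of their number, are consequences of locality and positivity.

As a result we obtain a boson-fermion correspondence in three dimensions. A non-zero current whose null component has zero normally ordered square is a multiple of the current of one Dirac field, and its space of states is exactly the charge zero part of the spinor representation.
\end{abstract}

\section{Introduction}

The classical boson-fermion correspondence identifies two representations of an algebra of currents on the circle \cite{Fr}. One is built from the currents alone, and the other is the spinor representation, in which the currents are quadratic in fermions.

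Frenkel and Libine \cite{FL} seek a quaternionic analogue, with the doubly regular functions playing the part of currents. They observe that the natural conformally invariant trilinear form fails to couple these functions to the regular ones. To repair this, they restrict the conformal group to $Sp(4,\BB R)$ and the quaternions to the three-dimensional space of symmetric quaternions, and they pass to the double cover on which $N(Z)^{\frac12}$ is defined. The resulting trilinear forms make the doubly regular functions act on a spinor representation, and they announce a higher dimensional boson-fermion correspondence as the goal.

A correspondence also requires a construction in the opposite direction, from currents to fermions. On the circle, locality fixes the commutator of two currents. In three dimensions it leaves free parameters in the correlation functions of every even order. So one has to ask which quantizations of the doubly regular functions exist on the double cover, whether any of them is interacting, and whether fermions can be recovered from them.

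In this paper we answer these questions. By a {\em current} we mean a unitary, conformally covariant, conserved vector field $J$ whose correlation functions lie in
\[
\BB C \bigl[ Z_1,\dots,Z_k \bigr] \bigl[ N(Z_i-Z_j)^{\pm\frac12} \bigr].
\]
This is the locality axiom of a vertex algebra, transferred to the double cover. We prove that every current has the form
\begin{equation}  \label{intro-main}
J = \sum_i p_i J^F_i + \sum_i q_i J^B_i + \sqrt{\gamma}\, J^G,
\qquad \sum_i p_i^2 + \sum_i q_i^2 < \infty
\end{equation}
(Theorem \ref{main-thm}). Here the $J^F_i$ are currents of free Dirac fields, the $J^B_i$ are currents of free complex scalar fields, $J^G$ is Gaussian, and all of them are independent. Thus the double cover supports no interaction, and the only non-Gaussian quantizations are the spinor one and its scalar counterpart. The sums of $N$ Dirac currents are singled out by the relation
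\[
\no{J^{N+1}} = 0
\]
for a null component of $J$, which resembles the integrability relation for affine algebras of level $N$. For $N=1$ the current generates the whole charge zero part of the spinor representation (Theorem \ref{bf-thm}).

We would like to describe the relation to earlier work. That a massless particle in anti de Sitter space is a pair of singletons is due to Flato and Fronsdal \cite{FF}. That the current of a free fermion determines its theory was shown in four dimensions by Langerholc and Schroer \cite{LS}. The closest results to ours concern {\em rational} correlation functions in four dimensions \cite{NT}, where scalar fields of dimension two were shown to be bilinear in free fields, up to a generalized free field \cite{NST, NRT, BNRT}. We take two ideas from these papers: a differential equation on the light cone (equation \eqref{cone-PDE} below), and the reduction of integrality to a moment problem and the positivity of determinants. The free currents in three dimensions are not rational, so they lie outside that setting. Moreover, the unitarity bounds for a vector field allow poles that have no counterpart for those scalars. We remove these poles by a separate positivity argument.

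Maldacena and Zhiboedov \cite{MZ} argued that in a three-dimensional theory with a unique stress-energy tensor and a higher spin current, the currents of even spin have free correlation functions; see also \cite{T}. They assume nothing about the form of the correlation functions. On the other hand, they make no statement about currents of spin one, and their uniqueness assumption excludes the general sum \eqref{intro-main}. We do not use their results.

Our assumption on the form of the correlation functions is a real restriction, since it excludes anomalous dimensions. Also, we treat one current at a time, and we do not classify the joint correlation functions of several currents.

The paper is organized as follows. In Section \ref{2} we define currents, describe the free ones and state the classification. In Section \ref{3} we find the four-point function by restricting it to a plane (Proposition \ref{4pt-prop}). In Section \ref{4} we show that each higher connected function depends on at most two constants (Proposition \ref{all-pt-prop}). In Section \ref{5} we determine these constants from positivity and establish the boson-fermion correspondence.

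\section{Currents and Their Free Field Realizations}  \label{2}

\subsection{Symmetric Quaternions and the Double Cover}

As in \cite{FL}, we identify $x=(x^1,x^2,t) \in \BB R^3$ with the symmetric quaternion
\[
Z(x) = \begin{pmatrix} z & it \\ it & \bar z \end{pmatrix},
\qquad z=x^1+ix^2, \qquad N(Z(x))=|x|^2.
\]
A spinor $\lambda \in \BB C^2$ defines a null vector $n=n(\lambda) \in \BB C^3$ by $n \cdot x = \lambda^T Z(x) \lambda$. We record a vector $v$ by the polynomial $n \cdot v$. We write
\[
x_{ij}=x_i-x_j, \qquad r_{ij}=|x_{ij}|, \qquad \rho_{ij}=r_{ij}^2, \qquad
\theta x = x/|x|^2.
\]
Let $I(x)$ be the reflection in the plane $x^{\perp}$, and let $\square_i$ be the Laplacian in $x_i$. The complex hypersurfaces $\rho_{ij}=0$ are called {\em cones}. Set
\[
\cR_k = \BB C[x_1,\dots,x_k] \bigl[ r_{ij}^{\pm1} \bigr].
\]
The products of distinct $r_{ij}$ are linearly independent over the rational functions. Hence every $F \in \cR_k$ is uniquely a sum
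\[
F=\sum_{\Gamma} F_{\Gamma}, \qquad
F_{\Gamma} = \Bigl( \prod_{ij \in \Gamma} r_{ij} \Bigr) \cdot
\text{(rational function)},
\]
over graphs $\Gamma$ with vertices $1,\dots,k$. We call $F_{\Gamma}$ the {\em sheets} of $F$. A linear differential equation with rational coefficients holds for $F$ if and only if it holds for each sheet. A sheet has {\em order} $c$ along a cone if it behaves like $\rho_{ij}^{-c}$ at the generic point of that cone.

\begin{df}  \label{current-df}
A {\em current} $J$ is a sequence of functions
\[
F_k = \langle J(x_1,n_1) \cdots J(x_k,n_k) \rangle
\in \cR_k \otimes (\BB C^3)^{\otimes k}, \qquad F_0=1,
\]
with the following properties.
\begin{enumerate}
\item
$F_k$ is symmetric in the pairs $(x_i,n_i)$.
\item
Regarded as a $2$-form in each variable, $F_k$ is closed and is invariant under the orientation preserving M\"obius transformations.
\item
Put $J(y,n)^{\dagger} = |y|^{-4} J(\theta y, I(y) \bar n)$. Then the $F_k$ define a positive semidefinite Hermitian form on the span of the symbols $J(x_1,n_1) \cdots J(x_k,n_k) \Omega$ with distinct points $x_i$ in the open unit ball.
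\item
$\lim_{s \to 0^+} s^{2j} F_k(sx_1,\dots,sx_j,x_{j+1},\dots,x_k)
= F_j(x_1,\dots,x_j) \, F_{k-j}(x_{j+1},\dots,x_k)$.
\end{enumerate}
\end{df}

Property 2 says that $J$ is a divergence free vector field of scaling dimension two. It gives $F_1=0$ and
\[
F_2 = C \, \frac{n_1 \c\cdot I(x_{12}) n_2}{\rho_{12}^2}, \qquad C \ge 0.
\]
We denote the connected functions (cumulants) by $F^c_k$.

\begin{lem}  \label{sheet-lem}
Each sheet of $F_k$ has Property 2 and is $O(|x_i|^{-4})$ as $x_i \to \infty$. If the sheet is non-zero, then every vertex of its graph has even degree.
\end{lem}

\begin{proof}
Closedness and infinitesimal invariance are differential equations with polynomial coefficients, and the group is connected. Invariance implies the decay. A M\"obius map sending $a$ to $\infty$ has a rational Jacobian, and it replaces $r_{ij}$ by a multiple of $r_{ij} |x_i-a|^{-1} |x_j-a|^{-1}$. An odd degree at $i$ would leave an irrational factor $|x_i-a|$.
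\end{proof}

In particular, a sheet vanishes if some vertex $i$ has no edge and there is no pole in $x_i$.

\subsection{Free Currents}

Let $\phi$ be the free complex scalar field and $\psi(x,\lambda)$ the free two-component Dirac field. Their one-particle spaces are the modules ${\cal H}^+_{3-dim}$ and ${\cal V}^+_{3-dim}$ of harmonic and regular functions in \cite{FL}. Up to constant factors, their contractions are
\[
G(x_{12}) = \frac1{r_{12}} \qquad \text{and} \qquad
S_{12} = \frac{\lambda_1^T Z(x_{12}) \lambda_2}{r_{12}^3}.
\]
Their currents are
\[
J^B = i \, \no{\bar\phi \, n\cdot\partial \phi - \phi \, n\cdot\partial \bar\phi},
\qquad J^F = c \, \no{\bar\psi(x,\lambda) \psi(x,\lambda)},
\]
where the phase $c$ is chosen so that Property 3 holds. The field $J^F$ generates the quadratic elements attached to the trilinear forms of \cite{FL}. We denote the two-point constants of these currents by $C_B, C_F>0$ and their connected functions by $F^B_k$, $F^F_k$. The Gaussian current $J^G$ has $C=1$ and $F^c_k=0$ for $k \ge 3$.

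To write out Wick's theorem, we introduce three operations on functions $X(x,y)$:
\begin{align*}
(L_jX)(x,y) &= X(x_j,y) \, n_j\cdot\partial_j G(x-x_j)
- G(x-x_j) \, n_j\cdot\partial_j X(x_j,y),  \\
(R_jX)(x,y) &= G(y-x_j) \, n_j\cdot\partial_j X(x,x_j)
- X(x,x_j) \, n_j\cdot\partial_j G(y-x_j),  \\
\cD_{12}X &= (n_1\cdot\partial_1 - n_1\cdot\partial_x)
(n_2\cdot\partial_y - n_2\cdot\partial_2)
\bigl[ G(x_{12}) X(x,y) \bigr] \Bigr|_{x=x_1,\,y=x_2}.
\end{align*}
They satisfy
\begin{equation}  \label{DL=DR}
\cD_{12} L_m X = \cD_{m1} R_2 X.
\end{equation}
If $X$ is regular along the cone $\rho_{12}=0$, then
\begin{equation}  \label{D-leading}
\cD_{12} X = 3 (n_1\cdot x_{12}) (n_2\cdot x_{12}) \, r_{12}^{-5} \, X(x_1,x_2)
+ \text{terms of order at most $\tfrac32$}.
\end{equation}
The functions $F^B_m$ and $F^F_m$ are non-zero multiples of the sums, over all cyclic orders, of
\[
{\bf b}(1,\dots,m) = \cD_{12} L_m \cdots L_3 \, G(x-y)
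\qquad \text{and} \qquad
{\bf f}(1,\dots,m) = S_{12} S_{23} \cdots S_{m1}
\]
respectively. Reversing the cycle multiplies ${\bf b}$ and ${\bf f}$ by $(-1)^m$, so both sums vanish for odd $m$. In the products of two currents $J^B$ or two currents $J^F$, the terms irrational in $r_{12}$ are the single contractions. They are non-zero multiples of
\begin{equation}  \label{single-contraction}
\cD_{12} \, \no{\bar\phi(x)\phi(y) + \bar\phi(y)\phi(x)}
\qquad \text{and} \qquad
S_{12} \, \no{\bar\psi(1)\psi(2) - \bar\psi(2)\psi(1)},
\end{equation}
where $\psi(j)=\psi(x_j,\lambda_j)$.

\begin{thm}  \label{main-thm}
For every current $J$ there are unique non-increasing sequences of positive numbers $(p_i)$ and $(q_i)$, each empty, finite or infinite, and a unique $\gamma \ge 0$ such that
\begin{align*}
C &= \gamma + C_F \sum_i p_i^2 + C_B \sum_i q_i^2,  \\
F^c_k &= \Bigl( \sum_i p_i^k \Bigr) F^F_k + \Bigl( \sum_i q_i^k \Bigr) F^B_k,
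\qquad k \ge 3.
\end{align*}
In other words, $J$ has the correlation functions of \eqref{intro-main}. Conversely, all such data with $\sum p_i^2 + \sum q_i^2<\infty$ define a current.
\end{thm}

The converse holds because finite sums of independent free currents are currents, and positivity passes to limits. The Gaussian current is such a limit as well. The direct statement is proved in Sections \ref{3}--\ref{5}.

\subsection{The Space of States}

We use the standard radial quantization (see, for example, \cite{LM}). The dilations $x \mapsto sx$, $0<s\le1$, act on the Hilbert space defined by Property 3 as a contraction semigroup $s^D$. Its matrix coefficients between the generating vectors are power series in $s$. Hence the Hilbert space is the orthogonal sum of eigenspaces $\cS_d$ of {\em dimension} $d=0,1,2,\dots$, and $\cS_0=\BB C\Omega$ by Property 4. The $\cS_d$-component of $J(x_1) \cdots J(x_k)\Omega$ is determined by $F_{2k}$. It is therefore a finite sum of vectors with coefficients in $\cR_k$, homogeneous of degree $d-2k$.

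The infinitesimal M\"obius transformations make $\cS = \bigoplus_d \cS_d$ a unitary module over $\mathfrak{sp}(4,\BB R) \simeq \mathfrak{so}(3,2)$. It is an orthogonal sum of $\BB C\Omega$ and lowest weight modules $D(d,\ell)$, whose lowest ({\em primary}) vectors have dimension $d$ and integer spin $\ell$. By the unitarity bounds \cite{E}, the {\em twist} $d-\ell$ is at least one. For $C>0$ the vectors $J(x)\Omega$ generate $D(2,1)$, which is the module of doubly regular functions restricted to $\mathfrak{sp}(4,\BB C)$.

Write
\[
J(x_1,n_1) J(x_2,n_2) \Omega = F_2 \, \Omega + \Psi^{rat} + \Psi^{irr},
\]
where the homogeneous components of $\Psi^{rat}$ are rational and those of $\Psi^{irr}$ are $r_{12}$ times rational. Both series are covariant and divergence free. The projection of either one onto a copy of $D(d,\ell)$ is determined by its projection onto the primary vectors. The latter is a tensor $T_{\mu\nu}(x)$ in $x=x_{12}$, depending linearly on a homogeneous harmonic polynomial $P$ of degree $\ell$. It is $SO(3)$-equivariant, homogeneous of degree $d-4$ and divergence free, and it satisfies $T_{\mu\nu}(x)=T_{\nu\mu}(-x)$.

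\begin{lem}  \label{T-lem}
\begin{enumerate}
\item
For $\Psi^{rat}$, the tensor $T$ is a multiple of $\det(n_1,n_2,x)/|x|^4$ if $(d,\ell)=(1,0)$. It is a multiple of $(n_1\cdot x)(n_2\cdot x)/|x|^4$ if $(d,\ell)=(2,0)$, and it is zero if $(d,\ell)=(2,1)$.
\item
For $\Psi^{irr}$, the tensor $T$ is a multiple of $\det(n_1,n_2,x)/|x|^3$ if $(d,\ell)=(2,0)$. If $d=\ell+1$, then
\[
T_{\mu\nu} = a \frac{x_{\mu}x_{\nu}P}{|x|^5}
+ \frac{b \, \delta_{\mu\nu}P + c \, x_{\mu}\partial_{\nu}P
+ c' x_{\nu}\partial_{\mu}P}{|x|^3}
+ e \frac{\partial_{\mu}\partial_{\nu}P}{|x|},
\]
and $T$ is determined by $a$ and $b$. For $\ell=0$ we have $a=-3b$.
\end{enumerate}
\end{lem}

\begin{proof}
The degree and the rationality or irrationality of $T$ fix its sign under $x \mapsto -x$. This sign decides whether the determinant occurs among the $SO(3)$-invariants. We obtain the listed forms and two others. One is $\delta_{\mu\nu}/|x|^2$, in the rational case $(2,0)$. The other is $(x_{\mu}w_{\nu}+x_{\nu}w_{\mu})/|x|^4$ with $w=x \times \nabla P$, in the rational case $(2,1)$. Their divergences are $-2x_{\nu}/|x|^4$ and $w_{\nu}/|x|^4$, so they do not occur.

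Let $d=\ell+1$. If $\ell=0$, the divergence of $T$ is $-(a+3b)x_{\nu}P/|x|^5$. If $\ell \ge 1$ and $a=b=0$, the divergence in $\mu$ is
\[
\bigl( (\ell-1)(c-e)+c' \bigr) \frac{\partial_{\nu}P}{|x|^3}
- 3\ell c' \frac{x_{\nu}P}{|x|^5}.
\]
Hence $c'=0$. Likewise $c=0$, and then $T=0$.
\end{proof}

\section{The Four-Point Function}  \label{3}

\subsection{Restriction to a Plane}

Any four points can be moved into the plane $t=0$, so $F_4$ is determined by its restriction to this plane (cf. \cite{KS}). There the components
\[
J^+=J_1-iJ_2, \qquad J^0=J_3, \qquad J^-=J_1+iJ_2
\]
transform under $SL(2,\BB C)$ with weights
\[
(h,\bar h)=\bigl( 1+\tfrac{\epsilon}2, 1-\tfrac{\epsilon}2 \bigr),
\qquad \epsilon=+1,0,-1.
\]
We have $\rho_{ij}=z_{ij}\bar z_{ij}$, and we treat $z$ and $\bar z$ as independent variables. The adjoint of $J^{\epsilon}$ is a multiple of $J^{\epsilon}$ at the inverted point.

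We say that a covariant function of $z_1,\dots,z_4$ has {\em exchange weight} at least $\eta$ in the channel $12|34$ if it is $O(z_{12}^{\eta-h_1-h_2})$. By covariance this is equivalent to being $O(z_{34}^{\eta-h_3-h_4})$.

In the expansion of $J^{\epsilon_1}(z) J^{\epsilon_2}(0)\Omega$, the coefficient of $z^{h-h_1-h_2} \bar z^{\bar h-\bar h_1-\bar h_2}$ is a vector of dimension $h+\bar h$ and angular momentum $h-\bar h$. In $D(d,\ell)$ such a vector has $h,\bar h \ge (d-\ell)/2$. Hence every sheet of $F^c_4$ has exchange weights at least $\frac12$ in all three channels, both in $z$ and in $\bar z$.

\begin{lem}  \label{count-lem}
Suppose that a sheet of a planar component has exchange weights in $\eta_1+\BB Z_{\ge0}$, $\eta_2+\BB Z_{\ge0}$, $\eta_3+\BB Z_{\ge0}$ in the channels $12|34$, $13|24$, $14|23$. Then at $(z_1,z_2,z_3,z_4)=(z,0,1,\infty)$ it equals
\[
z^{\eta_1-h_1-h_2} (1-z)^{\eta_2-h_1-h_3} \, p(z), \qquad
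\deg p \le \sum_i h_i - \eta_1-\eta_2-\eta_3,
\]
where $p$ is a polynomial with coefficients depending on $\bar z$. The same holds with $z$ and $\bar z$ interchanged.
\end{lem}

\begin{proof}
The first two channels show that $p$ is a polynomial. The third channel says that the function is $O(z^{h_4-h_1-\eta_3})$ as $z \to \infty$.
\end{proof}

\subsection{Absence of Poles}

\begin{prop}  \label{no-pole-prop}
The series $\Psi^{rat}$ has no pole along the cone $\rho_{12}=0$.
\end{prop}

\begin{proof}
First consider the planar component $(+,+,+,+)$ of $F^c_4$. By Lemma \ref{sheet-lem}, the possible graphs are the empty graph, the triangles and the $4$-cycles. A triangle would have both an integer and a half-integer exchange weight in the same channel, so it contributes nothing. The empty graph has integer exchange weights, which are at least $1$. Since $\sum \bar h_i=2$, it contributes nothing by Lemma \ref{count-lem}.

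Thus the only sheet without the edge $12$ is the cycle with edges $13$, $14$, $23$, $24$. Its exchange weights are at least $1,\frac12,\frac12$, so Lemma \ref{count-lem} gives degree $0$ in $\bar z$ and degree at most $4$ in $z$. The sheet is symmetric in the points $1$ and $2$. Therefore it equals
\begin{equation}  \label{box}
\frac1{r_{13}r_{14}r_{23}r_{24}} \biggl(
\frac{c_0}{(z_{12}z_{34})^2} + \frac{c_1}{z_{13}z_{14}z_{23}z_{24}}
+ \frac{c_2 \, (z_{12}z_{34})^2}{(z_{13}z_{14}z_{23}z_{24})^2} \biggr).
\end{equation}

We claim that $c_0=0$. Let $A$ be $z_{12}^2$ times the planar $(+,+)$ component of $\Psi^{rat}$. The coefficients of $A$ lie in the closed span of the planar vectors $J^+J^+\Omega$. Their inner products with these vectors are given by \eqref{box} and by two disconnected terms, which are regular in $z_{12}$. Hence $A$ is a power series, and $A(0) \in \cS_2$ is non-zero if $c_0 \ne 0$. Moreover, the prefactor in \eqref{box} is unchanged when $z_1$, $z_2$ are interchanged and $\bar z_1$, $\bar z_2$ are kept fixed. So
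\begin{equation}  \label{A-eqn}
(\partial_{z_1}-\partial_{z_2}) A \, \bigr|_{z_1=z_2} = 0.
\end{equation}

If $A(0) \ne 0$, then $\Psi^{rat}$ has a non-zero projection onto some $D(d,\ell)$ with $d \le 2$. By Lemma \ref{T-lem}, this is $D(1,0)$ or $D(2,0)$. Pair $\Psi^{rat}$ with the corresponding scalar field, placed at a point $x_3$ off the plane. By covariance the result is, up to sign, $\rho_{13}^{-2}\rho_{23}^{-2} \, T(\theta x_{13}-\theta x_{23})$ evaluated on $I(x_{13})n_1$ and $I(x_{23})n_2$. Take $n_1=n_2=(1,-i,0)$ and use
\[
I(x_{13}) (\theta x_{13}-\theta x_{23})
= \frac{\rho_{12}}{\rho_{23}} (\theta x_{12}-\theta x_{13}).
\]
We find that the pairing with $A$ is a non-zero multiple of
\[
\frac{w}{\rho_{13}\rho_{23}}
\Bigl( 1-\kappa \frac{z_{12}\bar z_{13}}{\rho_{13}} \Bigr)
\Bigl( 1+\kappa \frac{z_{12}\bar z_{23}}{\rho_{23}} \Bigr),
\qquad \rho_{j3}=z_{j3}\bar z_{j3}+t_3^2,
\]
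where $(w,\kappa)=(t_3,0)$ for $d=1$ and $(w,\kappa)=(1,1)$ for $d=2$. At $z_1=z_2$, the operator $\partial_{z_1}-\partial_{z_2}$ multiplies this function by
\[
-(1+2\kappa) \Bigl( \frac{\bar z_{13}}{\rho_{13}}-\frac{\bar z_{23}}{\rho_{23}} \Bigr),
\]
which is non-zero for $t_3 \ne 0$ and $\bar z_1 \ne \bar z_2$. This contradicts \eqref{A-eqn}. Hence $c_0=0$, and the planar $(+,+)$ component of $\Psi^{rat}$ has no pole.

Now suppose that $\Psi^{rat}$ has a pole. Pairing its leading coefficient with the vectors of $\cS$, we get a non-zero $\mathfrak{sp}(4,\BB C)$-invariant space of polynomials on the irreducible variety of quadruples
\[
(x_1,x_2,[n_1],[n_2]), \qquad \rho_{12}=0, \quad x_1 \ne x_2.
\]
These polynomials vanish at the planar points with $z_1=z_2$ and $n_1=n_2=(1,-i,0)$. At such a point, neither $n_1$ nor $n_2$ is proportional to the null vector $v=x_{12}$.

The orbit of this point is open. Indeed, translations, rotations and dilations are transitive on pairs of null separated points. Put $x_2=0$. The null rotations fixing $v$ move both $[n_1]$ and $[n_2]$. The special conformal transformations with parameter orthogonal to $v$ fix $x_1$, $x_2$ and $[n_2]$, and they move $[n_1]$. So all our polynomials vanish identically, which is a contradiction.
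\end{proof}

\subsection{Determination of the Four-Point Function}

\begin{prop}  \label{4pt-prop}
We have $F^c_4 = \alpha F^B_4 + \beta F^F_4$ with $\alpha,\beta \ge 0$.
\end{prop}

\begin{proof}
By Proposition \ref{no-pole-prop}, a sheet of $F^c_4$ has no poles along the cones that are not its edges. A sheet with an isolated vertex therefore vanishes. Only the three $4$-cycles remain, and they are permuted by the symmetric group. Let $\Gamma$ be the cycle $(1,2,3,4)$. On this sheet the exchange weight in the channel $13|24$ is at least $\max(h_1+h_3,h_2+h_4)$.

{\em Step 1: the modules of twist one.}
By Lemma \ref{T-lem}, the projection of $\Psi^{irr}$ onto the isotypic component of $D(\ell+1,\ell)$ is determined by two vectors $a_{\ell}$, $b_{\ell}$ in the multiplicity space. Let $M_{\ell}$ be their $2 \times 2$ Gram matrix. The contribution of twist one to the inner products of $\Psi^{irr}$ with itself is a linear function of the matrices $M_{\ell}$, and this function is the same for all currents.

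The vectors with $\bar h=\frac12$ are spanned by the $z$-derivatives of the primary vectors of twist one that correspond to $P=z^{\ell}$. Such a primary vector occurs in $J^-J^-\Omega$ with coefficient $a_{\ell}z^{\ell+2}/|x|^5$, and in $J^0J^0\Omega$ with coefficient $b_{\ell}z^{\ell}/|x|^3$. Consider the terms with $\bar h=\frac12$ in the four planar components $(\epsilon,\epsilon,\epsilon',\epsilon')$, where $\epsilon,\epsilon' \in \{-,0\}$. Each is a sum over $\ell$ of an entry of $M_{\ell}$ times a fixed series with leading exchange weight $\ell+\frac12$. So these four functions of $z$ determine all the $M_{\ell}$.

On the sheet $\Gamma$, Lemma \ref{count-lem} gives the following bounds.
\[
\begin{array}{c|c|c|c}
\text{component} & \sum h_i & (\eta_1,\eta_2,\eta_3) & \deg p \\ \hline
(-,-,-,-) & 2 & (\frac12,1,\frac12) & 0 \\
(-,-,0,0), \ (0,0,-,-) & 3 & (\frac12,\frac32,1) & 0 \\
(0,0,0,0) & 4 & (\frac12,2,\frac12) & \le 1
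\end{array}
\]
The other sheet with the edge $12$ is obtained by interchanging $1$ and $2$, and it has the same leading term. Thus the constant terms of the four polynomials are fixed multiples of the entries of $M_0$. Since $a_0=-3b_0$, they depend on one parameter. One more coefficient remains. We conclude that the sequences $(M_{\ell})$ of all currents span a space of dimension at most two.

{\em Step 2: twist one determines the function.}
Let $\Theta$ be a linear combination of the functions $F^c_4$ of several currents, and suppose that the same combination of their sequences $(M_{\ell})$ is zero. We show that $\Theta=0$.

On the sheet $\Gamma$, the exchange weights of $\Theta$ in the channels $12|34$ and $14|23$ are at least $1$. In the third channel the exchange weight is at least $\frac12\sum h_i$. Hence $\deg p \le \frac12\sum h_i-2$, and similarly in $\bar z$. If $\sum\epsilon_i \ne 0$, one of these two bounds is negative, so the component vanishes.

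If $\sum\epsilon_i=0$, a non-zero component requires equality in all the bounds. Then $\epsilon_1+\epsilon_3=0$, and the exchange weights in $12|34$ are $(h,\bar h)=(1,1)$, which forces $\epsilon_1+\epsilon_2$ to be odd. In this case $\epsilon_1+\epsilon_4 \ne 0$, so the other sheet with the edge $12$ vanishes in this component. Therefore the part of $\Theta$ irrational in $r_{12}$ has a non-zero term of weights $(1,1)$. Such a term can come only from $D(2,0)$, so by Lemma \ref{T-lem} it is a multiple of a product of two determinants. This product is non-zero in the component $(+,0,+,0)$, in which $\Theta$ vanishes. This contradiction shows that $\Theta=0$.

{\em Step 3: conclusion.}
By \eqref{single-contraction}, $M_0 \ne 0$ for $J^B$ and $M_0=0$ for $J^F$. The sequence of $J^F$ is non-zero by Step 2, since $F^F_4 \ne 0$. So these two sequences span the space of Step 1, and Step 2 gives $F^c_4=\alpha F^B_4+\beta F^F_4$.

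Finally, consider the $SO(3)$-invariant vectors in $\Psi^{irr}$ of dimensions $1$ and $2$. The first is non-zero for $J^B$ and zero for $J^F$, and for the second it is the other way around. Their squared norms are thus positive multiples of $\alpha$ and $\beta$.
\end{proof}

\begin{cor}  \label{edge-cor}
Let $x_3,\dots,x_k$ lie outside the unit ball. The sum of the sheets of $F_k$ with the edge $12$ can be written as
\begin{equation}  \label{edge}
\cD_{12} V + S_{12} W.
\end{equation}
Here $V$ and $W$ are analytic in $(x_1,x_2)$ near the origin and harmonic in each of these variables, $V$ is independent of $\lambda_1,\lambda_2$, and $W$ is bilinear in $\lambda_1,\lambda_2$.
\end{cor}

\begin{proof}
This sum is the inner product of $\Psi^{irr}$ with a fixed vector. By Proposition \ref{4pt-prop}, there is an isometry that takes $\sqrt{\alpha}\,\Psi^{irr}_B \oplus \sqrt{\beta}\,\Psi^{irr}_F$ to $\Psi^{irr}$, where the subscripts refer to the two free currents. Now apply \eqref{single-contraction}.
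\end{proof}

\section{Higher Correlation Functions}  \label{4}

Define $F'_k$ by removing the Gaussian pairings from $F_k$:
\[
F'_k = \sum_{\pi} (-1)^{|\pi|} \prod_{ij \in \pi} F_2(i,j) \cdot
F_{k-2|\pi|}(\text{remaining points}),
\]
where $\pi$ runs over the sets of disjoint pairs. The functions $F'_k$ have Properties 1 and 2, satisfy Corollary \ref{edge-cor}, and have the same cumulants as $F_k$ for $k \ge 3$. By Proposition \ref{no-pole-prop}, the only pole of $F_k$ along $\rho_{12}=0$ on the sheets without the edge $12$ is $F_2(1,2)F_{k-2}$. This pole cancels in $F'_k$. Thus {\em a sheet of $F'_k$ is singular only along its edges}. In this section we write $F_{\Gamma}$ for the sheets of $F'_k$.

\subsection{The Graphs Are Unions of Cycles}

We will use the following observation twice. Near a generic point of $\rho_{1j}=\rho_{1l}=0$, take $\rho_{1j}$ and $\rho_{1l}$ as two of the coordinates of $x_1$. Expand a function in the monomials $\rho_{1j}^a \rho_{1l}^b$, graded by $a+b$. Since
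\[
|\nabla_1 \rho_{1j}|^2=4\rho_{1j}, \qquad
\nabla_1\rho_{1j} \cdot \nabla_1\rho_{1l} = 2(\rho_{1j}+\rho_{1l}-\rho_{jl}),
\]
we have
\begin{equation}  \label{two-cones}
\square_1 = -4\rho_{jl} \frac{\partial^2}{\partial\rho_{1j} \, \partial\rho_{1l}}
+ \text{terms lowering the degree by at most one}.
\end{equation}
If $1j$ and $1l$ are edges, then $a$ and $b$ are half-integers, and the leading term of \eqref{two-cones} is injective.

\begin{prop}  \label{degree-prop}
If $F_{\Gamma} \ne 0$, then every vertex of $\Gamma$ has degree two. If $12$ is an edge, then
\[
F_{\Gamma}=\cD_{12}V_{\Gamma}+S_{12}W_{\Gamma},
\]
where $V_{\Gamma}$ and $W_{\Gamma}$ are rational multiples of $\prod_{ij \in \Gamma,\, ij \ne 12} r_{ij}$ with no pole along $\rho_{12}=0$. As a function of $x_1$, $V_{\Gamma}$ is a finite combination of derivatives of $G(x_1-x_j)$, where $j$ is the other neighbor of $1$. The analogous statement holds for $x_2$.
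\end{prop}

\begin{proof}
There are no isolated vertices, by Lemma \ref{sheet-lem}. Fix the edge $12$, put $x=x_{12}$, and let $B$ be the restriction of the function $V$ in \eqref{edge} to the cone $\rho_{12}=0$. By \eqref{D-leading}, $B$ is a sum of algebraic functions $B_{\Gamma}$, the leading coefficients of the sheets.

Extend $B$ off the cone in any way and write $V=B+\rho_{12}U$. On the cone, the harmonicity of $V$ reads
\[
\square_i B + 4E_iU=0, \qquad
E_1=\tfrac32+x\cdot\partial_1, \quad E_2=\tfrac32-x\cdot\partial_2.
\]
The operators $E_i$ are tangent to the cone and satisfy $(E_2-1)E_1=(E_1-1)E_2$. Hence, as in \cite[Section 3]{NRT},
\begin{equation}  \label{cone-PDE}
\bigl( \tfrac12 - x\cdot\partial_2 \bigr) \square_1 B
= \bigl( \tfrac12 + x\cdot\partial_1 \bigr) \square_2 B
\qquad \text{on the cone.}
\end{equation}
This equation does not depend on the extension. The remaining square roots stay independent on the cone, so each $B_{\Gamma}$ satisfies \eqref{cone-PDE}.

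Suppose that $B_{\Gamma} \ne 0$ and that $j,l \ne 2$ are two neighbors of $1$. Use $\rho_{12}$ as one of the coordinates of $x_2$, and extend $B_{\Gamma}$ independently of it. Let $f$ be a non-zero coefficient of lowest degree in the expansion in $\rho_{1j}$, $\rho_{1l}$. The right side of \eqref{cone-PDE} lowers the degree by at most one, so \eqref{two-cones} gives $(\frac12-x\cdot\partial_2)f=0$. Thus $f$ is a multiple of $\tau^{-\frac12}$ along each null line $x_2=x_1-\tau v$.

If $i \notin \{1,j,l\}$ is a neighbor of $2$, then $\rho_{2i}$ has a simple zero at some $\tau \ne 0$ on a generic such line, and $f$ changes sign around that zero. This is impossible. So every neighbor of $2$ other than $1$ lies in $\{j,l\}$. If the vertex $1$ had degree at least four, we could apply this to three pairs $\{j,l\}$ with empty intersection, and the vertex $2$ would have degree one. We conclude that $B_{\Gamma}=0$ unless the vertex $1$ has degree two.

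Suppose that $1$ has degree two, and let $j$ be its other neighbor. Move $x_j$ to infinity by a M\"obius transformation. Then $F_{\Gamma}$ has no singularity in $x_1$ other than $\rho_{12}=0$. So $B_{\Gamma}$ becomes a polynomial in $x_1$ on the cone with vertex $x_2$, and it extends uniquely to a harmonic polynomial. The Kelvin transform takes this polynomial back to a finite combination $V_{\Gamma}$ of derivatives of $G(x_1-x_j)$ that agrees with $B_{\Gamma}$ on the cone. Set $V_{\Gamma}=0$ for the other graphs.

A harmonic power series vanishing on a cone with vertex at the origin is zero. Hence $V=\sum V_{\Gamma}$. The same construction in $x_2$ gives the same functions. It follows from \eqref{edge} that $W$ is a sum of sheets $W_{\Gamma}$, each harmonic in $x_1$. If $1$ has degree at least four in $\Gamma$, then $W_{\Gamma}=0$ by \eqref{two-cones}, and so $F_{\Gamma}=0$.
\end{proof}

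\subsection{The Functions Attached to a Cycle}

Let $(1,\dots,m)$, $m \ge 3$, be one of the cycles of $\Gamma$, with indices taken modulo $m$. Let $V_j(x,y)$ denote the function $V_{\Gamma}$ of the edge $(j,j+1)$, where $x$ and $y$ stand for $x_j$ and $x_{j+1}$. It is divergence free at all the other vertices, being the harmonic extension of a leading coefficient of $F_{\Gamma}$.

\begin{lem}  \label{vertex-lem}
For each $j$ there is a function $X_j(x,y)$, independent of the variables $x_i$, $\lambda_i$ with $i=j-1,j,j+1$, such that
\[
V_j=L_{j-1}X_j \qquad \text{and} \qquad V_{j-1}=R_{j+1}X_j.
\]
\end{lem}

\begin{proof}
Take $j=1$. We examine $F_{\Gamma}=\cD_{12}V_1+S_{12}W$ along the cone $\rho_{1m}=0$. There $v=x_{1m}$ is null, so $n_1\cdot v$ is the square of a linear form in $\lambda_1$. By the decomposition for the edge $(m,1)$, $F_{\Gamma}$ has order at most $\frac52$, and its coefficient of order $\frac52$ depends on $n_1$, $n_m$ only through the factor $(n_1\cdot v)(n_m\cdot v)$.

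Suppose that $V_1$ has order $c$, with leading coefficient $V^0$. Then $\cD_{12}V_1$ has order $c+1$, and its leading coefficient is a non-zero constant times
\begin{equation}  \label{lead-B}
(n_1\cdot v) \, G(x_{12})^2 \, n_2\cdot\partial_2 \bigl( V^0/G(x_{12}) \bigr).
\end{equation}
This is non-zero because $V^0$ does not contain the square root $r_{12}$. On the other hand, the leading coefficient of $S_{12}W$ is divisible by $\lambda_1^T Z(x_{12})\lambda_2$. As a quadratic form in $\lambda_1$, it is not proportional to $n_1\cdot v$.

Therefore the two leading terms cannot cancel, and both $V_1$ and $W$ have order at most $\frac32$. Moreover, by \eqref{lead-B}, the coefficient of order $\frac32$ in $V_1$ depends on $n_m$ only through $n_m\cdot v$. So
\[
V_1 = n_m^{\mu} \bigl( X_{\mu\nu} \, \partial^{\nu}G(x-x_m) + Y_{\mu} \, G(x-x_m) \bigr),
\]
where every null vector is an eigenvector of the matrix $X_{\mu\nu}$. Such a matrix is scalar. Hence $V_1=L_mX+(n_m\cdot Y')\,G(x-x_m)$ for some $X$ and $Y'$. In the divergence of this expression at $x_m$, the coefficient of $\partial G$ is a non-zero multiple of $Y'$. Thus $Y'=0$ and $V_1=L_mX$.

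By \eqref{DL=DR}, $F_{\Gamma}-\cD_{m1}R_2X=S_{12}W$ has order at most $\frac32$ along $\rho_{1m}=0$. So $V_m$ and $R_2X$ agree on that cone. Both are harmonic in $x_1$, hence they are equal.
\end{proof}

\begin{lem}  \label{cycle-lem}
We have $F_{\Gamma}=b \, {\bf b}(1,\dots,m) + f \, {\bf f}(1,\dots,m)$, where $b$ and $f$ do not depend on the variables of the cycle.
\end{lem}

\begin{proof}
The function $X$ is recovered from $L_iX$ as the coefficient of $n_i\cdot\partial_iG(x-x_i)$, and it is recovered from $R_iX$ in a similar way. Taking the coefficient that inverts $R_i$ commutes with $L_l$ for $l \ne i$.

We claim that, for $1 \le l \le m-2$, every $V_j$ lies in the image of $L_{j-1} \cdots L_{j-l}$. For $l=1$ this is Lemma \ref{vertex-lem}. Suppose that it holds for some $l \le m-3$. Then $R_{j+1}X_j=V_{j-1}$ lies in the image of $L_{j-2} \cdots L_{j-1-l}$, and $j+1$ is not among these indices. So $X_j$ lies in the same image. Since $V_j=L_{j-1}X_j$, the claim holds for $l+1$.

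Thus $V_1=L_m \cdots L_3Y$. Since also $V_1=R_3X_2$, both $Y(x_3,y)$ and $L_3Y$ are, as functions of $y$, combinations of $G(y-x_3)$ and its first derivatives. A first derivative in $Y$ would produce a second derivative in $L_3Y$. Therefore $Y=b(x_3)\,G(x_3-y)$. The divergence of $V_1$ at $x_3$ vanishes, so $Y$ is harmonic in $x_3$. This forces $b$ to be independent of $x_3$, and then $\cD_{12}V_1=b\,{\bf b}$.

The difference $F_{\Gamma}-b\,{\bf b}$ has $V_1=0$. By Lemma \ref{vertex-lem}, all its $V_j$ vanish. So for each $j$ it is $S_{j,j+1}$ times a function with no pole along $\rho_{j,j+1}=0$. The numerators of the $S_{j,j+1}$ are distinct irreducible polynomials, and together they have degree two in each $\lambda_j$. Hence the difference equals $f\,{\bf f}$, where $f$ is independent of $\lambda_1,\dots,\lambda_m$ and polynomial in $x_1,\dots,x_m$. By Lemma \ref{sheet-lem}, $f$ is bounded in each of these points, so it does not depend on them.
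\end{proof}

\begin{prop}  \label{all-pt-prop}
We have $F^c_k=0$ for odd $k$. For even $k \ge 4$ there are constants $\alpha_k$, $\beta_k$ such that
\[
F^c_k=\alpha_k F^B_k+\beta_k F^F_k.
\]
\end{prop}

\begin{proof}
By Lemma \ref{cycle-lem}, $F'_k$ is a linear combination of products of functions ${\bf b}$ and ${\bf f}$ over disjoint cycles covering all the vertices. So the same is true of $F^c_k$ for $k \ge 3$. These products are linearly independent, because distinct graphs give distinct sheets, and ${\bf b}$, ${\bf f}$ have different orders along an edge.

Apply the limit of Property 4 to a proper non-empty subset of the points. It annihilates $F^c_k$. It fixes the products in which that subset is a union of cycles, and it annihilates the other products by homogeneity. Hence only cycles through all $k$ points occur in $F^c_k$. By symmetry their coefficients do not depend on the cycle, and for odd $k$ they vanish because reversal changes the sign.
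\end{proof}

\section{Positivity and the Boson-Fermion Correspondence}  \label{5}

\subsection{Composite Fields}

A {\em composite field} is a field obtained from $J$ by taking linear combinations, derivatives and coefficients in the expansion of a product $a(x)b(y)$ in $x-y$. Each of these operations is a linear map on the rings $\cR_k$. A {\em universal vector} is a finite sum of vectors obtained by applying linear functionals to homogeneous components of $J(x_1) \cdots J(x_k)\Omega$. In both cases the recipe is fixed independently of the current.

By Proposition \ref{all-pt-prop}, the inner product of two universal vectors is a fixed polynomial in $C$, $\alpha_k$ and $\beta_k$. For a finite sum \eqref{intro-main} we have $\alpha_k=\sum q_i^k$ and $\beta_k=\sum p_i^k$. These values are Zariski dense in any finite set of the parameters. So we may compute the polynomial in these {\em finite models}, and the result is then valid for every current.

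For a composite field $a$ and a universal vector $v$, let $a^*v$ be the constant term of the rational part of $a(x)v$. It is again a universal vector. If $a$ is bilinear in the free fields of a finite model, then $a^*$ is multiplication by the vector $a(0)\Omega$ in the Fock space. Indeed, the terms of $a(x)v$ with one contraction are irrational, and the terms with two contractions have negative degree.

Let $f(q)$ be an odd polynomial divisible by $q^3$, and let $g(q)$ be an even polynomial divisible by $q^2$. In a finite model set
\begin{gather*}
A_g=\sum_i g(q_i) \, \no{\bar\phi_i\phi_i}, \qquad
B_f(x,y)=\sum_i f(q_i) \, \no{\bar\phi_i(x)\phi_i(y)-\bar\phi_i(y)\phi_i(x)},  \\
O_g=\sum_i g(p_i) \, \no{\bar\psi_i\psi_i}, \qquad
J^F_f=\sum_i f(p_i) J^F_i, \qquad J^B_f=\sum_i f(q_i) J^B_i,
\end{gather*}
where $\bar\psi\psi$ is the scalar contraction of the spinors.

\begin{lem}  \label{composite-lem}
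The fields $A_g$, $O_g$, $J^F_f$, $J^B_f$ and the Taylor coefficients of $B_f$ are composite.
\end{lem}

\begin{proof}
By \eqref{single-contraction}, the scalar terms of dimensions $1$ and $2$ in the irrational part of $J(x)J(y)$ are non-zero multiples of $A_{q^2}$ and $O_{q^2}$. The same terms in $J(x)J^B_f(y)$ and $J(x)J^F_f(y)$ give $A_{qf}$ and $O_{qf}$.

The irrational part of $A_{q^2}(x)J^B_f(y)$ is a non-zero multiple of
\[
G(x-y) \, n\cdot\partial_y B_{q^2f}(x,y) - B_{q^2f}(x,y) \, n\cdot\partial_y G(x-y).
\]
This determines the power series $B_{q^2f}$, whose first coefficient is a multiple of $J^B_{q^2f}$. The leading irrational term of $O_{q^2}(x)J^F_f(y)$ is a non-zero multiple of $\det(x-y,n,J^F_{q^2f})/|x-y|^3$. The last two formulas remain valid for $f=q$, with $J$ in place of $J^B_f$ and $J^F_f$. The lemma follows by induction on the degrees of monomials.
\end{proof}

\subsection{Integrality}

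Define linear functionals on the even polynomials divisible by $q^4$ by $\Lambda_B(q^k)=\alpha_k$ and $\Lambda_F(q^k)=\beta_k$. For either functional $\Lambda$, define numbers $e_j(f)$ by the formal series
\[
\sum_{j \ge 0} e_j(f) \, w^j
= \exp \Bigl( \sum_{k \ge 1} \frac{(-1)^{k-1}}{k} \Lambda(f^{2k}) \, w^k \Bigr).
\]
In a finite model, $e_j(f)$ is the $j$-th elementary symmetric function of the numbers $f(q_i)^2$ or $f(p_i)^2$.

\begin{lem}  \label{positive-lem}
For every current and all real polynomials $f$, $\tilde f$, $g$ as above, both functionals satisfy $\Lambda(g^2) \ge 0$ and $e_j(f) \ge 0$. Moreover,
\begin{equation}  \label{C-ineq}
C \ge C_B \Lambda_B(2qf-f^2) + C_F \Lambda_F(2q\tilde f-\tilde f^2).
\end{equation}
\end{lem}

\begin{proof}
Each inequality states that a universal vector has non-negative squared norm, and we compute these norms in finite models. The vectors $A_g(0)\Omega$ and $O_g(0)\Omega$ give $\Lambda(g^2) \ge 0$. The vector $(J-J^B_f-J^F_{\tilde f})(0)\Omega$ gives \eqref{C-ineq}.

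For a fixed $\lambda$, the operator $(J^F_f)^*$ equals $\sum_i f(p_i)\xi_i$, where the $\xi_i$ commute and $\xi_i^2=0$. So the squared norm of $((J^F_f)^*)^j\Omega$ is a positive multiple of $e_j(f)$.

For the bosons, choose $2j$ orthonormal harmonic polynomials. Let $\phi_{i,a}$ and $\bar\phi_{i,a}$, $1 \le a \le 2j$, be the corresponding creation operators. By Lemma \ref{composite-lem}, the Pfaffian of the matrix
\[
\sum_i f(q_i) \bigl( \bar\phi_{i,a}\phi_{i,b}-\bar\phi_{i,b}\phi_{i,a} \bigr)
\]
applied to $\Omega$ is a universal vector. It equals
\[
\sum_{i_1<\dots<i_j} f(q_{i_1}) \cdots f(q_{i_j}) \,
\det(\bar\phi_{i_1},\phi_{i_1},\dots,\bar\phi_{i_j},\phi_{i_j}) \, \Omega.
\]
These determinants are orthogonal, and each has squared norm $(2j)!$. So the squared norm of the sum is $(2j)! \, e_j(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
We treat $\Lambda_B$; the argument for $\Lambda_F$ is identical. Put $u=q^2$. For every real polynomial $H$ we have
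\[
\Lambda_B \bigl( u^2H(u)^2 \bigr) \ge 0 \qquad \text{and} \qquad
\Lambda_B \bigl( u^3H(u)^2 \bigr) = e_1(q^3H) \ge 0.
\]
By the solution of the Stieltjes moment problem \cite{A}, there is a finite positive measure $\nu_B$ on $[0,\infty)$ with
\[
\alpha_{2k}=\int u^{k-2} \, d\nu_B, \qquad k \ge 2.
\]

The inequality $e_2(q^k) \ge 0$ says that $\alpha_{4k} \le \alpha_{2k}^2$ for odd $k \ge 3$. So if $\alpha_{2k} \le K^{2k}$, then $\alpha_{4k} \le K^{4k}$, and H\"older's inequality gives $\alpha_{4k-2} \le K^{4k-2}$. Start from $K=\alpha_6^{1/6}$ and apply this to $k=3,5,9,17,\dots$. We see that $\nu_B$ is supported in $[0,K^2]$.

In \eqref{C-ineq}, take $f=q^3H(u)$ and let the polynomial $H$ approach $(u+\delta)^{-1}$ uniformly on the support. Do the same for $\tilde f$, and let $\delta \to 0^+$. We obtain
\begin{equation}  \label{gamma}
\gamma := C - C_B \int \frac{d\nu_B}{u} - C_F \int \frac{d\nu_F}{u} \ge 0.
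\end{equation}
In particular, $\nu_B$ has no mass at $0$. Let $\mu=u^{-2}\nu_B$, so that $\alpha_{2k}=\int u^k \, d\mu$ for $k \ge 2$.

Let $E$ be an interval bounded away from $0$, with indicator function $\chi_E$. Choose polynomials $H$ that converge boundedly and pointwise to $u^{-3/2}\chi_E$ on the support. For $f=q^3H(u)$, each $\Lambda_B(f^{2k})$ tends to $\mu(E)$. Hence
\[
\binom{\mu(E)}{j} = \lim e_j(f) \ge 0 \qquad \text{for all } j.
\]
This is possible only if $\mu(E)$ is an integer. Thus $\mu$ is a sum of unit masses at points $q_i^2$, and similarly the fermionic measure is a sum of unit masses at points $p_i^2$. The formulas of the theorem now follow from \eqref{gamma} and Proposition \ref{all-pt-prop}. The sequences are unique because a compactly supported measure is determined by its moments.
\end{proof}

\subsection{The Boson-Fermion Correspondence}

Fix a null vector $n \ne 0$. The normally ordered powers of $J(\,\cdot\,,n)$ correspond to the universal vectors
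\[
v_j=(J^*)^j\Omega.
\]
They are defined in terms of the current alone. The finite energy part of the spinor representation of $N$ Dirac fields is the exterior algebra
\[
{\cal F}_N = {\textstyle\bigwedge} \bigl( {\cal V}^+_{3-dim} \otimes
(\BB C^N \oplus \overline{\BB C^N}) \bigr).
\]

\begin{thm}  \label{bf-thm}
Let $J$ be a non-zero current.
\begin{enumerate}
\item
The sequence $(q_i)$ is empty if and only if $\cS_1=0$.
\item
We have $v_N \ne 0$ and $v_{N+1}=0$ if and only if $J=\sum_{i=1}^N p_iJ^F_i$ with all $p_i>0$.
\item
If, in addition, $p_1=\dots=p_N$, then there is a unitary isomorphism of $\mathfrak{sp}(4,\BB R)$-modules
\[
\cS \simeq ({\cal F}_N)^{U(N)}
\]
that preserves $\Omega$ and takes $J$ to $p_1\sum_i J^F_i$.
\end{enumerate}
In particular, if $v_2=0$, then $J$ is a multiple of the current of one Dirac field, and $\cS$ is the charge zero part of the spinor representation.
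\end{thm}

\begin{proof}
The vector $A_{q^2}(0)\Omega \in \cS_1$ has squared norm proportional to $\sum q_i^4$. Without the scalar fields, every state orthogonal to $\Omega$ has dimension at least two. This proves the first statement.

The operator $J^*$ is a sum of commuting creation operators of the independent summands. For a Dirac field, it creates one pair of fermions in fixed states. For a scalar field, it is a sum of two independent operators, each creating a pair of bosons. Hence, with positive constants $c_G$, $c_F$, $c_B$,
\begin{equation}  \label{Thoma}
\sum_{j \ge 0} \frac{\|v_j\|^2}{(j!)^2} \, w^j
= e^{c_G\gamma w} \, \frac{\prod_i (1+c_Fp_i^2w)}{\prod_i (1-c_Bq_i^2w)^2}.
\end{equation}
All the factors have non-negative coefficients. So this series is a polynomial of degree $N$ exactly when $\gamma=0$, there are no $q_i$, and there are $N$ numbers $p_i$. This proves the second statement.

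For the third, the equality of correlation functions gives an equivariant isometric embedding of $\cS$ into $({\cal F}_N)^{U(N)}$. Set
\[
W^{\pm}(1,2)=\sum_i \no{\bar\psi_i(1)\psi_i(2) \pm \bar\psi_i(2)\psi_i(1)}.
\]
The Taylor coefficients of $W^-$ are composite by \eqref{single-contraction}. The single contractions in the product of $J(x_3,n_3)$ and $W^-(1,2)$ add up to a non-zero multiple of
\[
S_{31}W^+(3,2)-S_{32}W^+(3,1).
\]
These two terms lie on different sheets, so their sum determines $W^+$. Thus all $U(N)$-invariant bilinear fields are composite, and $\cS$ is stable under multiplication by every quadratic invariant in ${\cal F}_N$. By the first fundamental theorem of invariant theory for exterior algebras \cite{H}, the quadratic invariants generate $({\cal F}_N)^{U(N)}$. So the embedding is onto.
\end{proof}

\begin{rem}
The right side of \eqref{Thoma} has the form of the generating functions in Thoma's classification of the characters of the infinite symmetric group \cite{Th}. The scalar, Dirac and Gaussian currents correspond to the three kinds of parameters in that classification.
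\end{rem}

\end{document}
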